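\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Ph}{\text{\upshape\TH}}
\newcommand{\Phh}{\widehat{\Ph}{}'}
\newcommand{\Edt}{\tilde{\eth}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\ro}{\rho'^{\circ}}
\newcommand{\rbo}{\bar{\rho}'^{\circ}}
\newcommand{\ko}{\kappa'^{\circ}}
\newcommand{\Zb}{\bar{Z}}
\newcommand{\Qb}{\bar{Q}}
\newcommand{\Qbd}{\dot{\bar{Q}}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vp}{\boldsymbol{\varphi}}
\newcommand{\vg}{\boldsymbol{\gamma}}
\newtheorem{theorem}{Theorem}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf INTEGRATION OF THE GHP EQUATIONS\\
WITH ARBITRARY RICCI SCALAR, AND\\
THE TWISTING ALIGNED SOLUTIONS OF\\[3pt]
NONLINEAR ELECTRODYNAMICS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
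\end{center}

\begin{abstract}
Andersson's $\rho$-integration of the GHP equations along a geodesic
shear-free expanding null congruence is extended from constant to arbitrary
Ricci scalar. We use it to solve completely the equations of gravity coupled
to nonlinear electrodynamics when the field is non-null, aligned to a twisting
congruence of this kind, and weak at one point. This is done for every
analytic theory with a Maxwell or ModMax weak-field limit, other than
Maxwell's own. No symmetry or Petrov type is assumed. The solutions are NUT
metrics, in general of type II, over surfaces with harmonic Gaussian
curvature. In particular, none of them is an analogue of the Kerr--Newman
solution.
\end{abstract}

\section{Introduction}

\subsection{Conventions}

Signs, spin coefficients and curvature components follow \cite{PR}, where the
equations of the GHP formalism \cite{GHP} are listed in Section 4.12. The
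signature is $(+---)$ and $4\pi G=1$. In an operator identity, $(p,q)$ is the
weight of the quantity acted upon. The curves of the congruence are called
rays, and quantities that carry a degree sign are annihilated by $\Ph$.
Spacetimes and fields are smooth, and calculations are local unless we say
otherwise.

\subsection{Outline}

Consider a spacetime with a null congruence $l^a=o^Ao^{A'}$ such that
\begin{equation}
 \kappa=\sigma=0,\qquad \rho\neq0,\qquad \Phi_{00}=\Phi_{01}=\Phi_{02}=0.
 \label{class}
\end{equation}
Held \cite{Held} integrated the GHP equations along the rays in vacuum.
Andersson \cite{And} did so whenever $\Lambda$ is constant, and was left with a
system of partial differential equations on the space of rays. In Section 2 we
remove the condition on $\Lambda$. The curvature is then expressed through one
free real function $U$, and the remaining system contains neither $U$ nor
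$\Lambda$. That (\ref{class}) leaves one metric function free along the rays is
known from treatments in coordinates, see \cite{HLN} and \cite[Ch.~29]{ES}.

Our main result, derived in Section 3, concerns a standard source for which
$\Lambda$ is not constant, namely nonlinear electrodynamics. Here we integrate
all the equations, including those on the space of rays. Essentially, once the
theory departs from Maxwell's, the only twisting aligned solutions are
$$
 ds^2=2\omega\,dr+\frac{K(r^2-\Sigma^2)-2Mr+Y_0(r)}{r^2+\Sigma^2}\,\omega^2
 -(r^2+\Sigma^2)\,d\ell^2 ,
$$
where $\Sigma$ is constant, $d\ell^2$ is a surface metric of curvature $K$, and
$M+i\Sigma K$ is holomorphic. The Born--Infeld \cite{BI} and ModMax \cite{BLST}
theories are included. The precise statements are collected in Section 4.

The closest earlier result is that of Garc\'{\i}a, Salazar and Pleba\'nski
\cite{GSP}, who determined the type D Einstein--Born--Infeld solutions with both
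principal directions aligned; see also \cite{SGP}. Kubiz\v{n}\'ak, Tahamtan and
Sv\'{\i}tek \cite{KTS} showed, within a stationary axisymmetric ansatz of first
order in the rotation, that the Newman--Janis form of the metric fails for
nonlinear Lagrangians depending on $F_{ab}F^{ab}$ alone, and for ModMax.
Rotating ModMax solutions have since been constructed perturbatively
\cite{BCH}. Exact Kerr-like solutions exist in special theories that are
reconstructed from the solution \cite{GD}, \cite{AB}, \cite{GBLM}. Taub--NUT
solutions are found in e.g.\ \cite{GSP}, \cite{BKP} and \cite{KTS}, and the
twist-free case is studied in \cite{TS}.

\section{Spacetimes with arbitrary Ricci scalar}

\subsection{The general case}

We start as in \cite{And}; these steps do not involve $\Lambda$. By
(\ref{class}) and the Goldberg--Sachs theorem, $\Psi_0=\Psi_1=0$. A null
rotation makes $\tau=0$, and then $\tau'=\sigma'=0$ by the Ricci equations. Put
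$$
 \Edt=\frac{1}{\rb}\eth,\qquad \Edt'=\frac1\rho\eth',\qquad
 \Omega=\frac1\rb-\frac1\rho,\qquad A=\frac{\Psi_2+2\Lambda}{2\rho}.
$$
We will need the Ricci equations
\begin{gather}
 \Ph\rho=\rho^2,\quad \eth\rho=0,\quad \Ph'\rho=\rho\rb'-2\rho A,\quad
 \Ph\rho'=\rb\rho'-2\rho A, \label{R1}\\
 \Psi_4=-\eth'\kappa',\qquad \Phi_{22}=\Ph'\rho'-\eth\kappa'-\rho'^2.
 \label{R2}
\end{gather}
In particular $\Ph\Omega=0$. The Bianchi equations
$\Ph(\Psi_2+2\Lambda)=3\rho\Psi_2+2\rho\Phi_{11}$ and
$\eth(\Psi_2+2\Lambda)=2\rho\Phi_{12}$ take the form
\begin{equation}
 \Ph A=\Psi_2+\Phi_{11}-\Lambda,\qquad \Phi_{21}=\rho\Edt'\bar A. \label{B}
\end{equation}
Define
$$
 \ro=\frac{\rho\rho'+\Psi_2-\Phi_{11}-\Lambda}{\rho\rb}-\Omega A,\qquad
 \ko=\kappa'+\frac{\Psi_3}{\rho}-\Edt'A .
$$
The degree signs are justified below. The GHP commutators now say that $\Ph$
commutes with $\Edt$ and $\Edt'$, and that
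\begin{align*}
 [\Ph,\Ph']&=-p\,\Ph A-q\,\Ph\bar A,\\
 [\Ph',\Edt']&=2A\Edt'-\frac{\kappa'}{\rho}\Ph+p(\ko+\Edt'A)+q\,\Edt'\bar A,\\
 [\Edt,\Edt']&=\frac{\rb'-\rho'}{\rho\rb}\Ph+\Omega\Ph'
   +p(\ro+\Omega A)-q(\rbo-\Omega\bar A).
\end{align*}

Instead of solving for $\Psi_2$, which would require knowledge of $\Lambda$, we
choose a real $U$ of weight $(-2,-2)$ with $\Ph U=A+\bar A$ and set
\begin{equation}
 \Phh=\Ph'+pA+q\bar A+U\Ph. \label{hat}
\end{equation}
This is the modified operator of \cite{Held} and \cite{And} with the term $U\Ph$
added. The first commutator gives $[\Ph,\Phh]=0$. Since $\Ph(1/\rho)=-1$, it
follows that $\Phh\rho=\rho^2\bar a^\circ$ for some $a^\circ$. The third
equation of (\ref{R1}) then gives $\rho'=\rb(a^\circ-U)-(A-\bar A)$, and the
fourth becomes
$$
 \Ph\Bigl(\frac{A-\bar A}{\rho\rb}-\Omega U\Bigr)=0 .
$$
Hence there is an imaginary $N^\circ$ such that
\begin{equation}
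 2A=\Ph U+(\rho-\rb)U+\rho\rb N^\circ,\qquad
 \rho'=\rb a^\circ-\rho U-\rho\rb N^\circ. \label{A}
\end{equation}
The other two commutators reduce to
\begin{align}
 [\Edt,\Edt']&=\Bigl(\frac{\bar a^\circ}{\rb}-\frac{a^\circ}{\rho}
   +2N^\circ\Bigr)\Ph+\Omega\Phh+p\ro-q\rbo, \label{C1}\\
 [\Phh,\Edt']&=-\Bigl(\frac{\kappa'}{\rho}+\Edt'U\Bigr)\Ph+p\ko. \label{C2}
\end{align}
Their left-hand sides commute with $\Ph$, so the right-hand sides must do so
too. This gives $\Ph\ro=\Ph\ko=0$ and shows that $\ro-a^\circ$ is real. Adding
$\ro-a^\circ$ to $U$, we arrange that $a^\circ=\ro$, which fixes $U$ uniquely.

Applying (\ref{C2}) to $\rb$ we find
\begin{equation}
 \kappa'=\ko-\rho\Psi_3^\circ-\rho\Edt'U,\qquad\text{where}\quad
 \Psi_3^\circ=-\Edt'\ro-\Omega\ko. \label{kap}
\end{equation}
Next we apply (\ref{C1}) to $1/\rho$, and take the coefficient of $p$ in the
Jacobi identity for $\Phh,\Edt,\Edt'$. The results are
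\begin{equation}
 2N^\circ=\Edt\Edt'\Omega-2\Omega\rbo,\qquad \Phh\ro=\Edt\ko. \label{res}
\end{equation}

The curvature now follows by substitution. The definitions of $A$ and $\ro$ and
the first equation of (\ref{B}) are three linear equations for $\Psi_2$,
$\Phi_{11}$ and $\Lambda$. The definition of $\ko$ gives $\Psi_3$. For
$\Phi_{22}$ we use (\ref{R2}), (\ref{res}) and
$\Ph'\rho'=\Phh\rho'-U\Ph\rho'+\rho'\Ph U$; the terms quadratic in $U$ cancel.
Thus
\begin{equation}
\begin{split}
 12\Lambda&=-\rho\rb\,\Ph^2\Bigl(\frac{U}{\rho\rb}\Bigr),\qquad
 \Psi_2=2\rho A-2\Lambda,\\
 2(\Phi_{11}+3\Lambda)&=(\rho+\rb)\Ph U-(\rho^2+\rb^2)U
    -\rho\rb(\rho-\rb)N^\circ,\\
 \Psi_3&=\rho^2\Psi_3^\circ+\rho^2\Edt'U+\rho\Edt'A,\\
 \Psi_4&=-\rho\Edt'\kappa',\qquad \Phi_{21}=\rho\Edt'\bar A,\\
 \Phi_{22}&=\rho\rb\bigl(\Edt\Edt'U+\Edt\Psi_3^\circ-\Phh N^\circ\bigr)
    -\rho\Phh U+\rb(\ro-\rho N^\circ)\Ph U\\
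 &\quad+\bigl((2\rho-\rb)\rb\ro-\rho^2\rbo-\rho\rb(\rho-\rb)N^\circ\bigr)U\\
 &\quad+\rho\rb\bigl(\rb\ro-\rho\rbo-\rho\rb N^\circ\bigr)N^\circ .
\end{split}\label{curv}
\end{equation}

No equation for $U$ has been overlooked. Indeed, keep $\rho$, $\Ph$, $\Edt$,
$\Edt'$, $\Phh$ and the quantities with degree signs, add any real $U_1$ of
weight $(-2,-2)$ to $U$, and redefine $A,\rho',\kappa',\Ph'$ by (\ref{hat}),
(\ref{A}) and (\ref{kap}). Read backwards, the calculation shows that
(\ref{R1}) and the GHP commutators on $(0,0)$-quantities still hold. These
commutators state that the new metric connection is torsion-free. It is
therefore the Levi-Civita connection of $g_{ab}+2U_1l_al_b$. Since
$\kappa=\sigma=\tau=\tau'=\sigma'=0$, $\Ph\rho=\rho^2$ and $\eth\rho=0$, its Ricci
equations give (\ref{class}).

\subsection{The case of parallel twist}

From now on we write
$$
 Z=\Edt',\qquad \Zb=\Edt,\qquad -\frac1\rho=r+i\Sigma,\qquad \Omega=2i\Sigma,
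$$
with $r$ and $\Sigma$ real. Where $\Sigma\ne0$, (\ref{C1}) shows that a
$(0,0)$-quantity annihilated by $\Ph$, $Z$ and $\Zb$ is locally constant. We
will use this repeatedly.

Suppose in this subsection that $\Sigma\neq0$ and $Z\Sigma=0$. We have
$\Phh\Omega=\rbo-\ro$, so (\ref{C1}) applied to $\Omega$ shows that $\ro$ is real
and $\Phh\Omega=0$. Put $\ro=-K/2$. Then (\ref{C2}) applied to $\Omega$ gives
$\ko=0$, and (\ref{res}) gives $N^\circ=\Omega K/2$ and $\Phh K=0$.

All four operators annihilate $\Sigma$. After a boost that makes $\Sigma$
constant, boost weights may therefore be ignored. Let
$$
 T=\Phh+\tfrac12K\Ph,\qquad V=U+\tfrac12K,
$$
and denote $T$ also by a dot. Then $T$, $Z$ and $\Zb$ annihilate $r$ and commute
with $\Ph$, and
\begin{equation}
 [T,Z]=[T,\Zb]=0,\qquad [\Zb,Z]=\Omega T-\tfrac12(p-q)K,\qquad \dot K=0.
 \label{TZ}
\end{equation}
In a suitable spin gauge we can take $\Ph=\partial_r$ and $T=\partial_u$. The
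operator $\Zb$ projects to $(e_1+ie_2)/\sqrt2$, where $e_1,e_2$ is an oriented
orthonormal frame of a metric $d\ell^2$ on the two-dimensional quotient $S$. By
(\ref{TZ}), $K$ is its Gaussian curvature. The null tetrad is
$(\partial_r,\ T-V\partial_r,\ \rb\Zb,\ \rho Z)$, so
\begin{equation}
 ds^2=2\omega(dr+V\omega)-(r^2+\Sigma^2)d\ell^2,\qquad
 d\omega=2\Sigma\,\mathrm{vol}_S, \label{metric}
\end{equation}
where $\omega-du$ is a 1-form on $S$.

Conversely, every metric (\ref{metric}) is of this kind. The brackets of its
tetrad satisfy $[l,n]\parallel l$, $[l,m]=\rb m$,
$[n,m]\in\mathrm{span}(l,m)$ and $[m,\bar m]\equiv(\rho-\rb)n$ modulo
$l,m,\bar m$. These give $\kappa=\sigma=\tau=\tau'=\sigma'=0$, $\Ph\rho=\rho^2$
and $\eth\rho=\eth\rb=0$, and hence (\ref{class}).

With $Y=2(r^2+\Sigma^2)V$, the Ricci components in (\ref{curv}) become
\begin{gather}
 2(\Phi_{11}+3\Lambda)=\rho^2\rb^2(Y-r\Ph Y)+\rho\rb K,\qquad
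 24\Lambda=\rho\rb(2K-\Ph^2Y), \label{Y}\\
 \Phi_{21}=\tfrac12\rho(\Ph-\rho+\rb)ZV,\qquad
 \Phi_{22}=\rho\rb\,\Zb ZV-\rho\dot V. \notag
\end{gather}
We will only meet functions of the form
\begin{equation}
 Y=K(r^2-\Sigma^2)-2Mr+2\Phi+Y_0(r),\qquad \Ph M=\Ph\Phi=0. \label{Yform}
\end{equation}
In (\ref{Y}) the terms in $K$ and $M$ cancel, while $\Phi$ contributes
$\rho^2\rb^2\Phi$ to $\Phi_{11}$ and nothing to $\Lambda$. Put $W=M-i\Sigma K$.
Then
$$
 ZV=\frac{\rho}{2\rb}ZK+\frac{\rho+\rb}{2}ZW+\rho\rb Z\Phi .
$$
Using $\rho-\rb=\Omega\rho\rb$ we obtain
\begin{align}
 \Phi_{21}&=\tfrac12\rho\rb^2ZW+\rho^2\rb^2Z\Phi, \label{P21}\\
 \frac{\Phi_{22}}{\rho\rb}&=\tfrac12\Zb ZK-\dot M
  +\rho\Bigl(\frac\Omega2(\Zb ZK-\dot M)+\frac2\Omega\Zb Z\Phi-\dot\Phi\Bigr)
  \notag\\
 &\quad+(\rho+\rb)\,\Zb Z\Bigl(\frac W2-\frac\Phi\Omega\Bigr). \notag
\end{align}
The functions $1,\rho,\rb$ of $r$ are linearly independent. Put
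$R=-\frac12\Omega^2\Zb ZK$ and note that $\dot R=0$. Then
$\Phi_{22}=\rho\rb\Phi_{22}^\circ$ holds if and only if
\begin{equation}
\begin{gathered}
 \Omega^2\dot M=-R-\Omega^2\Phi_{22}^\circ,\qquad
 R=\Omega^2\Phi_{22}^\circ+4\Zb Z\Phi-2\Omega\dot\Phi,\\
 \Omega\,\Zb ZW=2\Zb Z\Phi.
\end{gathered}\label{P22}
\end{equation}

\section{Spacetimes containing an aligned nonlinear electromagnetic field}

\subsection{The field equations}

Write $F_{ab}=\frac12\varphi_{AB}\epsilon_{A'B'}+\mathrm{c.c.}$ The equation
$(E+iB)^2=\varphi_1^2-\varphi_0\varphi_2$ defines real $E$ and $B$ up to a common
sign, so a Lagrangian is an even function $\mathcal L(E,B)$. As in \cite{SGP},
put
$$
 D=\mathcal L_E,\qquad H=-\mathcal L_B,\qquad \Ham=ED-\mathcal L .
$$
We call the theory \emph{regular} if $(E,B)\mapsto(D,B)$ is a diffeomorphism onto
a connected neighbourhood of the origin on which $\Ham(D,B)$ is real analytic,
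and the Hessian of $\Ham$ at the origin is positive definite. Then $E=\Ham_D$
and $H=\Ham_B$. The constant $\Ham(0)$ is an arbitrary cosmological term. Let
$\nu>0$ be the square root of the determinant of that Hessian.

Any Lagrangian that is analytic in $E^2-B^2$ and $EB$ and has the Maxwell limit
is regular near zero field, with $\nu=1$. Born--Infeld theory has
$\Ham=\sqrt{1+D^2+B^2}-1$ up to scale, and ModMax has
$\Ham=\frac12\nu(D^2+B^2)$ with $\nu\ne1$. By Maxwell's theory we mean the case
in which $\Ham-\Ham(0)$ is quadratic and $\nu=1$, that is, $\mathcal L$ is an
affine function of $E^2-B^2$ and $EB$.

\emph{Throughout this section the theory is regular and is not Maxwell's. The
field is non-null with $\varphi_0=0$, and $\kappa=\sigma=0\neq\rho$.}

We take $\varphi_1=E+iB$ and define $\mu$ by $\varphi_2=2\rho\mu\varphi_1$. The
electromagnetic equations say that $F$ is closed, and that so is the real
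2-form with spinor $i(D+iH)\varphi_{AB}/\varphi_1$. The energy-momentum tensor
has energy density $\Ham$ and transverse pressure $ED+HB-\Ham$, and its
trace-free part is proportional to $\varphi_{AB}\bar\varphi_{A'B'}$. Einstein's
equations therefore consist of $\Phi_{00}=\Phi_{01}=\Phi_{02}=0$ and
\begin{equation}
\begin{gathered}
 \Phi_{11}+3\Lambda=\Ham,\qquad 2\Phi_{11}=ED+HB,\\
 \Phi_{21}=2\rho\mu\,\Phi_{11},\qquad \Phi_{22}=|2\rho\mu|^2\Phi_{11}.
\end{gathered}\label{Ein}
\end{equation}
So Section 2.1 applies, and we use its dyad.

A real 2-form with spinor $\varphi_{AB}$ is closed exactly when
$\nabla^B{}_{A'}\varphi_{AB}$ is real. In our dyad this implies
$$
 \mathrm{Im}(\Ph\varphi_1-2\rho\varphi_1)=0,\qquad
 \Ph\varphi_2-\rho\varphi_2=\eth'(\varphi_1+\bar\varphi_1).
$$
To treat both closed forms at once, introduce the vectors $\vb=(D,B)$,
$\ve=(-H,E)$ and $\vp=\ve+i\vb$. Then
\begin{equation}
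 \Ph\Bigl(\frac{\vb}{\rho\rb}\Bigr)=2\Sigma\,\ve,\qquad \Ph(\mu\vp)=Z\ve .
 \label{Max}
\end{equation}
Denote the determinant of two vectors by $\wedge$, so that $\vb\wedge\ve=ED+HB$.
Equations (\ref{Ein}), (\ref{Max}) and $\ve=(-\Ham_B,\Ham_D)$ keep their form when
a constant matrix of determinant one acts on $\vb$ and $\ve$. We may therefore
assume that the Hessian at the origin is $\nu$ times the identity. With $z=D+iB$
and $f=E+iH=2\Ham_{\bar z}$, either $\Ham=\Ham(0)+\frac12\nu|z|^2$ with $\nu\ne1$,
or
\begin{equation}
 \Ham=\Ham(0)+\tfrac12\nu|z|^2+h+O(|z|^{d+2}), \label{h}
\end{equation}
where $h\neq0$ is a real homogeneous polynomial of even degree $d\geq4$.

\subsection{Integration along the rays}

Where $\Sigma\neq0$, define $\psi$ modulo $\pi$ by $r=-\Sigma\cot\psi$, and put
$s=Z\Sigma/\Sigma$. Since $\Ph r=1$ and $Z\rb=0$,
\begin{equation}
 \Sigma\rho=e^{i\psi}\sin\psi,\qquad \Ph\psi=\frac{\sin^2\psi}{\Sigma},\qquad
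 Z\psi=s\,e^{i\psi}\sin\psi,\qquad \Ph s=0. \label{psi}
\end{equation}
Let $\vw=\vb/\sin^2\psi$ and $w=z/\sin^2\psi$. The first equation of (\ref{Max})
says that $\ve=\frac12\Ph(\Sigma\vw)$, or equivalently
\begin{equation}
 \frac{dw}{d\psi}=2i\,\frac{f(w\sin^2\psi)}{\sin^2\psi}. \label{ode}
\end{equation}
This ordinary differential equation is the same on every ray. It is analytic
also at $\psi=0$, which corresponds to $|r|=\infty$. The second equation of
(\ref{Max}) now integrates to
\begin{equation}
 2\mu\vp=\Sigma(Z\vw+s\vw+\vg),\qquad \Ph\vg=0. \label{mu}
\end{equation}
Put $\gamma_\pm=\gamma_1\pm i\gamma_2$. The corresponding components of $\vp$ are
$i(f+z)$ and $-i(\bar f-\bar z)$, so eliminating $\mu$ gives
\begin{equation}
 (\bar f-\bar z)(Zw+sw+\gamma_+)+(f+z)(Z\bar w+s\bar w+\gamma_-)=0. \label{key}
\end{equation}
We will extract the content of this identity near $\psi=0$.

For small $z$, (\ref{ode}) gives $|d\ln|w|/d\psi|\le\mathrm{const}\,|z|^2$.
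Moreover $\sin^2\psi$ decreases towards the nearest multiple of $\pi$, which we
may call $0$. Hence there is a $\delta>0$, depending only on $\Ham$, such that
any solution with $0<|z|<\delta$ somewhere continues to $\psi=0$, with a finite
limit
$$
 w^\circ=te^{i\theta},\qquad t>0.
$$
If $\Ham$ is a function of $|z|$ on a disc or on the plane, then $|w|$ is constant
along the rays and we may take $\delta=\infty$.

Let $\mathcal W$ be the open set of points at which $\Sigma\neq0$ and the maximal
solution of (\ref{ode}) on $0<\psi<\pi$ has $|z|<\delta$ somewhere. Until Section
3.6 we work locally in $\mathcal W$. The spacetime itself need not reach
$\psi=0$. The operators $\Ph$ and $Z$ extend along the rays by (\ref{psi}). The
identity (\ref{key}) persists because it is analytic in $\psi$, and (\ref{mu})
then extends $\mu$.

Regard $w$ as a function of $\psi,t,\theta$. Let $\mathcal R$ be the ring of formal
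power series in $\psi$ whose coefficients are polynomials in $t$ and
$e^{\pm i\theta}$, and let $\mathcal I=t^2\psi^4\mathcal R$. Solving (\ref{ode})
term by term shows that, as Taylor series,
\begin{equation}
 w\in w^\circ e^{2i\nu\psi}(1+\mathcal I),\qquad f\in\nu z(1+\mathcal I).
 \label{ser}
\end{equation}
The derivations $\sin\psi\,\partial_\psi$, $t\partial_t$ and $\partial_\theta$
preserve $\mathcal I$. Put $\lambda=2iZ\theta$. Dividing (\ref{key}) by
$t^2\sin^2\psi$ and using $2iZ\psi=s(e^{2i\psi}-1)$, we find
\begin{multline}
 (2\nu Z\ln t-\lambda+4\nu s)-2\nu s\,e^{2i\psi}\\
 +(\nu-1)\frac{\gamma_+}{w^\circ}e^{-2i\nu\psi}
 +(\nu+1)\frac{\gamma_-}{\bar w^\circ}e^{2i\nu\psi}=O(\psi^4). \label{lead}
\end{multline}
By Vandermonde's determinant, a combination of at most four distinct
exponentials is $O(\psi^4)$ only if all its coefficients vanish.

\subsection{The case $\nu\neq1$}

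The four exponents in (\ref{lead}) are distinct, so
\begin{equation}
 s=0,\qquad \vg=0,\qquad \lambda=2\nu Z\ln t. \label{nu}
\end{equation}
We show that $\lambda=0$ if (\ref{h}) holds. Let $\mathcal J$ be the trace-free
matrix $\partial\ve/\partial\vb$. From $\partial_\psi\vb=2\ve+2\cot\psi\,\vb$ and
$Z\psi=0$ we get
$$
 (\partial_\psi-2\mathcal J)Z\vw=0,\qquad
 (\partial_\psi-2\mathcal J)\vp=2i\vp+2(\cot\psi-i)(\mathcal J\vb-\ve+\vp).
$$
On a ray with $\lambda\neq0$ the vector $Z\vw$ is non-zero, and it is parallel to
$\vp$ by (\ref{mu}). Differentiating $\vp\wedge Z\vw=0$ therefore gives
$(\mathcal J\vb-\ve)\wedge\vp=0$. The first factor is real, and $\ve,\vb$ are
independent for small $z\ne0$. Thus $\mathcal J\vb=\ve$ near $\psi=0$.

By Euler's identity, the leading term of this equation is
$(d-2)\nabla h(w^\circ)=0$, which allows only finitely many values of $\theta$. So
$\theta$ is locally constant on the open set where $\lambda=2iZ\theta\neq0$, and
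that set is empty. It follows from (\ref{nu}) and (\ref{mu}) that
\begin{equation}
 Z\Sigma=0,\qquad w^\circ=\text{constant},\qquad \mu=0. \label{rigid}
\end{equation}
For quadratic $\Ham$ we so far have only (\ref{nu}). We return to this case in
Section 3.5.

\subsection{The case $\nu=1$}

Now (\ref{h}) holds, and (\ref{lead}) gives only
\begin{equation}
 Z\ln t=\tfrac12\lambda-2s,\qquad \gamma_-=s\bar w^\circ. \label{one}
\end{equation}
Put $\varepsilon=f-z$. Equations (\ref{Max}) contain
$$
 (\Ph-2\rb)\bar z=-(\rho-\rb)\bar\varepsilon,\qquad
 \Ph(\mu\bar\varepsilon)=Z\bar z+Z\bar\varepsilon .
$$
Since $Z$ commutes with $\Ph-2\rb$, we can eliminate $\bar z$ and obtain the exact
equation
\begin{equation}
 (\Ph-2\rb)\bigl(\Ph(\mu\bar\varepsilon)-Z\bar\varepsilon\bigr)
 +Z\bigl((\rho-\rb)\bar\varepsilon\bigr)=0. \label{eps}
\end{equation}

We evaluate it modulo $\mathcal I$. Put $v=\rb/\rho=e^{-2i\psi}$, so that
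$\Omega\rho=v^{-1}-1$, and put $c=\gamma_+/w^\circ+\lambda-s$. By (\ref{mu}),
(\ref{ser}) and (\ref{one}),
\begin{equation}
 2\Omega\rho^2\mu\equiv c+\lambda\Omega\rho+s\Omega^2\rho^2
 \pmod{c\mathcal I+\lambda\mathcal I+s\mathcal I}. \label{mu0}
\end{equation}
Write $2h_z=\sum a_kz^j\bar z^k$, where $j=d-1-k$ throughout. Then
$$
 \frac{\bar\varepsilon}{t^{d-1}(\Sigma\rho)^{2d-2}}\equiv
 \sum_k a_ke^{i(j-k)\theta}v^{2k}\pmod{\mathcal I}.
$$
The $k$th term $\eta$ of the leading part of $\bar\varepsilon$ is a constant
multiple of $(w^\circ\Sigma^2\rho^2)^j(\bar w^\circ\Sigma^2\rb^2)^k$. It satisfies
$\Ph\eta=2\rho(j+kv)\eta$ and $Z\eta=j(\lambda+2s\Omega\rho)\eta$. With $\mu$
replaced by its leading part (\ref{mu0}), this gives
$$
 \Ph(\mu\eta)-Z\eta=\Bigl(\frac{c\,(j-1+kv)}{\Omega\rho}
 +\lambda\bigl(kv-\tfrac12\bigr)+s\Omega\rho\,(kv-j)\Bigr)\eta .
$$
We insert this in (\ref{eps}), use $\Ph v=\rho v(v-1)$ and $Z\rho=s\Omega\rho^2$,
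and multiply by $\Omega\,t^{1-d}(\Sigma\rho)^{2-2d}$. The operator $Z$ never acts
on $c$, $\lambda$ or $s$. Also, by (\ref{psi}) and (\ref{one}),
$\rho^{-1}\Ph\,\mathcal I\subset\mathcal I$ and
$Z\mathcal I\subset\lambda\mathcal I+s\mathcal I$. The result is therefore
\begin{equation}
 c\,\mathcal A+\lambda\,\mathcal B+s\,\mathcal C=0, \label{ABC}
\end{equation}
where $\mathcal A,\mathcal B,\mathcal C\in\mathcal R$ depend only on the theory.
Modulo $\mathcal I$ we have
$\mathcal A\equiv\sum a_ke^{i(j-k)\theta}v^{2k}\mathcal A_k$, and likewise for
$\mathcal B$ and $\mathcal C$, with
\begin{align*}
 \mathcal A_k&=(2j-1)(j-1)+2(j-1)(2k-1)v+k(2k-1)v^2,\\
 \mathcal B_k&=(1-v)(2k-1)(j-1+kv),\\
 \mathcal C_k&=(1-v^{-1})^2\bigl(k(2k-1)v^2-(2j+1)(j-1)\bigr).
\end{align*}

We first show that $\lambda=0$. At $v=1$ we have $\mathcal A_k=(d-2)(2d-5)$ and
$\mathcal B_k/(1-v)=(d-2)(2k-1)$. The trigonometric polynomials
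$$
 \sum a_ke^{i(j-k)\theta}\qquad\text{and}\qquad\sum(2k-1)a_ke^{i(j-k)\theta}
$$
are not identically zero. Away from their finitely many zeros, the term of order
$\psi^0$ in (\ref{ABC}) gives $c=0$, and the term of order $\psi^1$ then gives
$\lambda=0$. As in Section 3.3, it follows that $\lambda=0$ everywhere. Hence
$\theta$ is constant, although it may equal one of those zeros.

Next we show that $s=0$. At $t=0$ the series $\mathcal A$ and $\mathcal C$ are
Laurent polynomials in $v$, and they are linearly independent for every
$\theta$. To see this, take the smallest $k$ with $a_k\neq0$. Since $h$ is real
and $d\geq4$, either $j\geq2$ or $h$ is a multiple of $|z|^4$. In the first case
the lowest powers of $v$ in $\mathcal A$ and $\mathcal C$ are $v^{2k}$ and
$v^{2k-2}$. In the second case $\mathcal A$ and $\mathcal C$ are non-zero
multiples of $v^6$ and $v^4(v-1)^2$.

Some $2\times2$ minor of the Taylor coefficients of $\mathcal A$ and $\mathcal C$
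is thus a non-zero polynomial in $t$. By (\ref{ABC}) it vanishes wherever
$s\neq0$, so $t$ is locally constant there. But $Z\ln t=-2s$. Hence $s=0$
everywhere, and $w^\circ$ is constant.

Finally $\gamma_-=0$ by (\ref{one}), so (\ref{key}) reads $c\,\bar\varepsilon=0$.
We have again reached (\ref{rigid}), unless there is an open set of rays on
which $c\neq0$ and $f=z$ for all $\psi$.

\subsection{Two exceptional cases}

In the two cases left open we have $s=0$, so Section 2.2 applies. In both,
$f=\nu z$ along the rays and $w=w^\circ e^{2i\nu\psi}$. By (\ref{Ein}), $\Lambda$ is
constant and $\Phi_{11}=\rho^2\rb^2\Phi$ with $\Phi=\frac12\nu\Sigma^4t^2$. Then
(\ref{Y}) shows that $Y$ has the form (\ref{Yform}). We will use the last two
equations of (\ref{Ein}) to prove (\ref{rigid}) in these cases as well.

\medskip\noindent
\emph{(a) $\nu=1$ and $c\neq0$.} Here $\Phi$ is a positive constant and
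$2\rho\mu=\Gamma/\rho$, where $\Gamma=c/\Omega$ has $p-q=-2$. So
$\Phi_{22}^\circ=\Phi|\Gamma|^2$, and (\ref{P21}) and (\ref{P22}) give
$$
 ZW=2\Phi\Gamma,\qquad \Zb\Gamma=0,\qquad R=\Omega^2\Phi|\Gamma|^2,\qquad
 \dot M=-2\Phi|\Gamma|^2 .
$$
Thus $T|\Gamma|^2=0$ and $\dot\Gamma=-Z|\Gamma|^2$. It follows that $\ddot\Gamma=0$
and $2|\dot\Gamma|^2=T^2|\Gamma|^2=0$. Then $\bar\Gamma Z\Gamma=Z|\Gamma|^2=0$, and
(\ref{TZ}) applied to $\Gamma$ gives $K=0$. Hence $R=0$, which contradicts
$\Gamma\neq0$.

\medskip\noindent
\emph{(b) $\Ham$ quadratic and $\nu\neq1$.} Put $Q=\sqrt\Phi\,e^{i\theta/\nu}$,
$y=ZQ$ and $P=|y|^2$. By (\ref{nu}) and (\ref{mu}),
$$
 \Zb Q=0,\qquad 2\rho\mu=\frac{y}{\Omega\rb Q},
$$
and we must show that $y=0$. Suppose instead that $y\neq0$ on an open set, which
we shrink when necessary. By (\ref{TZ}), $\Zb y=\Omega\dot Q$ and
$Z\bar y=-\Omega\Qbd$.

Equations (\ref{Ein}) and (\ref{P21}) give $\Omega ZW=2Z\Phi$ and
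$\Omega^2\Phi_{22}^\circ=-P$. Then (\ref{P22}) gives
\begin{equation}
 R=3P+2\Omega(\Qb\dot Q-Q\Qbd) \label{R}
\end{equation}
and $\Omega^2\dot M-2\Omega\dot\Phi=-2(P+2\Omega\Qb\dot Q)$. The left-hand side of
the last equation is annihilated by $Z$. Therefore
\begin{equation}
 ZP=-2\Omega\Qb\dot y,\qquad\text{that is,}\qquad
 \bar y\,Zy=\Omega(\Qbd y-2\Qb\dot y). \label{ZP}
\end{equation}
The operator $L=2\Qb T+\Qbd$ commutes with $Z$. Put $C=Ly$. From (\ref{R}) and
(\ref{ZP}) we get
\begin{equation}
 ZR=-2\Omega C,\qquad\text{so}\qquad \dot C=0. \label{C}
\end{equation}

\emph{Step 1: $Q$ and its first two $Z$-derivatives are exponential polynomials
in $u$.} We may assume that $C$ vanishes identically or nowhere. Put $\eta=y$ in
the first case and $\eta=Zy-(ZC/C)y$ in the second. Then $L\eta=LZ\eta=0$. We may
also assume that $\eta$ vanishes identically or nowhere. As $L$ is of first
order, $Z\eta$ is a $u$-independent multiple of $\eta$. In every case we get a
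relation
$$
 Z^3Q=\alpha_2Z^2Q+\alpha_1ZQ,\qquad \dot\alpha_1=\dot\alpha_2=0.
$$
By (\ref{TZ}),
\begin{gather*}
 \Zb ZQ=\Omega TQ,\qquad \Zb Z^2Q=(2\Omega T+K)ZQ,\\
 \Zb Z^3Q=3(\Omega T+K)Z^2Q+(ZK)ZQ .
\end{gather*}
Applying $\Zb$ to the relation once, twice and three times therefore gives
$$
 \begin{pmatrix}
 3\Omega T+[0]&[1]&[1]\\
 {}[0]&6\Omega^2T^2+[1]&[2]\\
 {}[0]&[1]&6\Omega^3T^3+[2]
 \end{pmatrix}
 \begin{pmatrix}Z^2Q\\ ZQ\\ Q\end{pmatrix}=0,
$$
where $[k]$ denotes a polynomial in $T$ of degree at most $k$ with
$u$-independent coefficients. The determinant has degree six and annihilates
$Q$, $ZQ$ and $Z^2Q$. On each orbit of $T$ these are thus finite sums of terms
$\mathrm{const}\cdot u^ke^{\beta u}$.

\emph{Step 2: $\dot Q=\beta Q+\beta_0$ with constants $\beta,\beta_0$.} If a
product of exponential polynomials is a non-zero constant, then each factor is
an entire function of exponential type without zeros, and so is a multiple of a
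single exponential.

Suppose that $\eta\neq0$. Then $T(\Qb\eta^2)=\eta L\eta=0$, so $\dot Q=\beta Q$ with
$\dot\beta=\Zb\beta=0$. Now $T(y/Q)=Z\beta$ and
$$
 C=|Q|^2\bigl((2\beta+\bar\beta)y/Q+2Z\beta\bigr).
$$
This is an exponential times a linear function of $u$, so $\dot C=0$ requires
$(2\beta+\bar\beta)Z\beta=0$. Hence $Z\beta=0$ and $\beta$ is constant.

Suppose that $\eta=0$, so that $C\ne0$. Then (\ref{ZP}) reads
$y\,(2\Omega\Qbd-\bar yZC/C)=\Omega C$. Thus $\dot y=\beta y$ with $\dot\beta=0$,
and $Z\beta=T(Zy/y)=0$. Applying $\Zb$ to $\dot y=\beta y$ gives
$(T-\beta)^2\dot Q=0$, so only the exponents $0$ and $\bar\beta$ occur in $\Qb$. But
$2\beta\Qb+\Qbd=C/y$ has exponent $-\beta$. Hence $\bar\beta=-\beta$ everywhere,
and $\beta$ is constant. Then $\dot Q-\beta Q$ is annihilated by $Z$ and $\Zb$, so
it is constant too.

\emph{Step 3: the contradiction.} We now have $\dot y=\beta y$ and
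$C=((2\beta+\bar\beta)\Qb+\bar\beta_0)y$, so $\dot C=0$ reads
$$
 (\beta+\bar\beta)(2\beta+\bar\beta)\Qb+(3\beta+\bar\beta)\bar\beta_0=0 .
$$
Since $Q$ is not constant, $\bar\beta=-\beta$ and $\beta\beta_0=0$. Put
$c_1=-\Omega\beta$, which is real. Then (\ref{ZP}) gives
$$
 P=P_0+2c_1\Phi,\qquad \bar y\,Zy=k\,\Omega\Qbd y,
$$
where $P_0$ is constant, $k=1$ if $\beta=0$, and $k=3$ otherwise. By (\ref{TZ}),
$\Zb(Zy/y)-Z(\Zb y/y)=\Omega\beta+K$, and evaluating the left-hand side gives
$$
 K=(k+2)c_1+k(k+1)\,\Omega^2|\dot Q|^2/P .
$$

If $\beta=0$, then $K$ is constant and $R=0$. By (\ref{C}), $C=\bar\beta_0y=0$. So
$\dot Q=0$, and (\ref{R}) gives $P=0$, a contradiction.

If $\beta\neq0$, then $K=6c_1P_0/P-c_1$. As $|Z\Phi|^2=\Phi P$ and
$\Zb Z\Phi=P-c_1\Phi$, the quantity $R=-\frac12\Omega^2\Zb ZK$ is a rational
function of $\Phi$ that vanishes at infinity. But (\ref{R}) says that
$R=3P_0+2c_1\Phi$. Since $\Phi$ is not constant, this is again a contradiction.

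\subsection{The remaining equations}

We have now proved (\ref{rigid}) throughout $\mathcal W$. Suppose that the
spacetime is connected and $\mathcal W$ is not empty. Then $\mathcal W$ is the
whole spacetime. To see this, follow a smooth path from $\mathcal W$ to a
supposed first point outside it. The operators $\Ph,\Phh,\Edt,\Edt'$ define a
smooth linear connection on the whole spacetime, and $\Sigma$ is parallel for it
in $\mathcal W$. So $\Sigma\neq0$ at the end point. By (\ref{rigid}) and
continuity, the pair $(\psi,w)$ stays on one solution curve of (\ref{ode}) up to
and including the end point. That point therefore lies in $\mathcal W$.

Thus the metric is locally (\ref{metric}), and $D$ and $B$ are functions of $r$
alone. They satisfy
\begin{equation}
 \frac{d}{dr}\bigl((r^2+\Sigma^2)B\bigr)=2\Sigma\,\Ham_D,\qquad
 \frac{d}{dr}\bigl((r^2+\Sigma^2)D\bigr)=-2\Sigma\,\Ham_B. \label{DB}
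\end{equation}
Since $\varphi_0=\varphi_2=0$,
\begin{equation}
 F=E\,dr\wedge\omega+B(r^2+\Sigma^2)\,\mathrm{vol}_S
  =d\Bigl(\frac{(r^2+\Sigma^2)B}{2\Sigma}\,\omega\Bigr). \label{F}
\end{equation}
The second 2-form is obtained by replacing $(E,B)$ with $(-H,D)$. Both forms are
closed, so (\ref{DB}) implies all the electromagnetic equations.

By (\ref{Y}), the first two equations of (\ref{Ein}) hold exactly when $Y$ has the
form (\ref{Yform}) with $\Phi=0$ and
\begin{equation}
 Y_0-r\frac{dY_0}{dr}=2(r^2+\Sigma^2)^2\Ham,\qquad
 \frac{d^2Y_0}{dr^2}=4(r^2+\Sigma^2)(ED+HB-2\Ham). \label{Y0}
\end{equation}
These two equations are compatible, since (\ref{DB}) gives
$d\Ham/dr=-2r(ED+HB)/(r^2+\Sigma^2)$. They determine $Y_0$ by one quadrature, up
to a multiple of $r$ that can be absorbed in $M$.

The last two equations of (\ref{Ein}) are $\Phi_{21}=\Phi_{22}=0$. By (\ref{P21})
and (\ref{P22}) they are equivalent to $ZW=\dot M=\Zb ZK=0$. This says precisely
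that $M+i\Sigma K$ is a holomorphic function on $S$.

\section{Summary and conclusions}

\subsection{Summary}

The outcome of Section 2.1 is the following.

\begin{theorem}
Let a spacetime satisfy (\ref{class}), with no condition on $\Lambda$, and choose
the dyad so that $\tau=0$. There is a unique real $U$ for which the operator
(\ref{hat}) commutes with $\Ph$ and $\Phh\rho=\rho^2\rbo$. The spin coefficients
$\rho'$ and $\kappa'$ and the curvature are given by (\ref{A}) with $a^\circ=\ro$,
(\ref{kap}) and (\ref{curv}). The remaining system is
\begin{gather*}
 \Ph\rho=\rho^2,\qquad \Edt\rho=0,\qquad \Phh\rho=\rho^2\rbo,\qquad
 \Phh\ro=\Edt\ko,\\
 \Psi_3^\circ=-\Edt'\ro-\Omega\ko,\qquad
 2N^\circ=\Edt\Edt'\Omega-2\Omega\rbo,\\
 [\Ph,\Edt']=[\Ph,\Phh]=0,\qquad
 [\Phh,\Edt']=\Bigl(\Psi_3^\circ-\frac{\ko}{\rho}\Bigr)\Ph+p\ko,\\
 [\Edt,\Edt']=\Bigl(\frac{\rbo}{\rb}-\frac{\ro}{\rho}+2N^\circ\Bigr)\Ph
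 +\Omega\Phh+p\ro-q\rbo,
\end{gather*}
together with its complex conjugate. The function $U$ is arbitrary.
\end{theorem}

The case of constant $\Lambda$ in \cite{And} corresponds to
$$
 U=\tfrac12(\rho\Psi_2^\circ+\rb\overline\Psi{}_2^\circ)+\rho\rb\Phi_{11}^\circ
 +\Bigl(\Omega^2-\frac1{\rho\rb}\Bigr)\Lambda,\qquad
 N^\circ=\tfrac12(\Psi_2^\circ-\overline\Psi{}_2^\circ)-\Omega^3\Lambda .
$$
Our $\ro$ and $\ko$ exceed those of \cite{And} by $\Omega^2\Lambda$ and
$\Lambda\Edt'\Omega$ respectively.

Section 3 proves the main result.

\begin{theorem}
For every regular theory of electrodynamics other than Maxwell's there is a
$\delta>0$ with the following property. Consider a connected solution of the
coupled Einstein and electromagnetic equations whose field is non-null and has
a geodesic shear-free principal null direction with $\rho\neq0$. Suppose that at
one point $\rho\neq\rb$ and $D^2+B^2<\delta^2$. Then, near every point,
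$$
 ds^2=2\omega\,dr+\frac{K(r^2-\Sigma^2)-2Mr+Y_0(r)}{r^2+\Sigma^2}\,\omega^2
 -(r^2+\Sigma^2)\,d\ell^2
$$
and $F$ is given by (\ref{F}), where
\begin{itemize}
 \item $\Sigma$ is a non-zero constant, $d\ell^2$ is a metric of Gaussian
 curvature $K$ on an oriented surface $S$, and $\omega-du$ is a 1-form on $S$
 with $d\omega=2\Sigma\,\mathrm{vol}_S$;
 \item $M$ is real and $M+i\Sigma K$ is holomorphic on $S$;
 \item $(D(r),B(r))$ is a non-zero solution of (\ref{DB}), and $Y_0$ is given by
 (\ref{Y0}).
\end{itemize}
Conversely, all such data give solutions. If $\Ham$ is a function of $D^2+B^2$ on
a disc or on the plane, as in the Born--Infeld and ModMax theories, one may take
$\delta=\infty$.
\end{theorem}

\subsection{Conclusions}

For constant $K$, Theorem 2 gives the known charged Taub--NUT metrics and their
planar and hyperbolic counterparts. The family is larger than this. For example,
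one may take
$$
 d\ell^2=\frac{dx_1^2+dx_2^2}{x_1^3},\qquad K=-\tfrac32x_1,\qquad
 M=\tfrac32\Sigma x_2 \qquad (x_1>0).
$$
For the whole family, (\ref{curv}) gives $\Psi_3=\frac12\rho^2(2\rho/\rb-1)ZK$,
$\Psi_4=\rho^3Z^2K/(2\rb)$ and, as the field decays, $\Psi_2=O(r^{-3})$. Hence
$$
 2\Psi_3^2-3\Psi_2\Psi_4=\tfrac12r^{-4}(ZK)^2+O(r^{-5}),
$$
so the solutions with non-constant $K$ are not of type D.

None of the solutions describes an isolated rotating charge. The 1-form
$\omega$ is $l_a$, normalized by the value of $|\Sigma|$, and the kernel of
$d\omega$ is the timelike eigenplane of $F$. By Stokes' theorem, no 2-sphere can
be everywhere transverse to these planes. Large spheres in an asymptotically
flat spacetime with an asymptotically Coulomb field are transverse to them.
Among the regular theories, therefore, only Maxwell's has an asymptotically flat
charged solution whose field is aligned, as in the Kerr--Newman solution, to a
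twisting geodesic shear-free congruence.

Three remarks on the hypotheses are in order.
\begin{itemize}
 \item If a principal direction of $F$ is a repeated principal direction of the
 Weyl spinor, the Bianchi equations force $\kappa=\sigma=0$ wherever
 $3\Psi_2\neq\pm2\Phi_{11}$. Apart from that degeneracy, the geodesic and
 shear-free conditions in Theorem 2 can be replaced by this algebraic one.

 \item Analyticity of $\Ham$ was used only to continue (\ref{key}) along the rays
 and to obtain (\ref{h}). The classification also holds for a smooth $\Ham$ whose
 Taylor series has a non-zero term beyond the quadratic one, provided that
 $\Sigma\neq0$ and every ray reaches $r=+\infty$ with $z\to0$.

 \item We have not treated null, non-aligned or twist-free fields, and rotating
 solutions outside the class (\ref{class}) are not excluded. The Kerr-like
 solutions of \cite{GD}, \cite{AB} and \cite{GBLM} show that the assumptions about
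 weak fields cannot simply be dropped.
\end{itemize}

\end{document}
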